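# ALEXANDER POLYNOMIALS OF PERIODIC KNOTS, EQUIVARIANT LINKING NUMBERS AND A HASSE PRINCIPLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which polynomials are Alexander polynomials of knots of period $n$. Murasugi found necessary conditions in 1971. Davis and Livingston conjectured that they are sufficient, and proved this when the knot links the axis once. We disprove the conjecture for every $n\geq 2$. The correct criterion consists of finitely many real and $p$-adic conditions together with a reciprocity law. It applies to all periods and all polynomials, and it can be checked by an algorithm.

## Introduction

Let $K$ be a knot in $S^3$ of *period* $n\geq2$, that is, $K$ is invariant under a rotation $g$ through $2\pi/n$ and misses its axis. Let $G=\langle g\rangle$. We orient $K$ so that its linking number $\lambda$ with the axis is positive. Note that $\lambda$ is prime to $n$. Put $\delta_\lambda(t)=1+t+\cdots+t^{\lambda-1}$. A bar denotes the involution $g\mapsto g^{-1}$, $t\mapsto t^{-1}$, and $\doteq$ denotes equality up to $\pm t^i$. A *knot polynomial* is an element $\Delta\in\mathbb Z[t^{\pm1}]$ with $\overline\Delta=\Delta$ and $\Delta(1)=1$.

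Let $\Delta$ and $\Delta_0$ be the Alexander polynomials of $K$ and $K/G$. K. Murasugi [12] showed that there is $D(g,t)\in\mathbb Z[G][t^{\pm1}]$ with

$$\overline D=g^at^bD\ \ (a,b\in\mathbb Z),\qquad D(1,t)\doteq\delta_\lambda\Delta_0,\qquad \Delta\doteq\Delta_0\prod_{\zeta^n=1,\ \zeta\neq1}D(\zeta,t).\tag{M}$$

A knot polynomial $\Delta$ satisfies the *Murasugi conditions* if (M) holds for some $\lambda$ prime to $n$, some knot polynomial $\Delta_0$ and some $D$. If $n=p$ is a prime, (M) implies

$$\Delta\doteq\Delta_0^{\,p}\,\delta_\lambda^{\,p-1}\pmod p.\tag{C}$$

J.F. Davis and C. Livingston [5] took up the problem of describing the Alexander polynomials of knots of period $n$. They conjectured that the Murasugi conditions are sufficient, and proved this when the conditions hold with $\lambda=1$. Later obstructions to periodicity, such as those of [7] and [8], use more of a knot than its polynomial. J.A. Hillman [6] and M.L. Platt [15] showed that the Torres conditions do not characterize the polynomials of 2-component links. This does not decide the conjecture, since $D$ is only the image in $\mathbb Z[G][t^{\pm1}]$ of a link polynomial.

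J.H. Przytycki and A. Yasuhara [16] computed linking numbers in the infinite cyclic cover exactly, rather than modulo $\mathbb Z[t^{\pm1}]$, as the entries of a matrix

$$\Lambda=X+(1-t)\,Y(tW-W^T)^{-1}Y^T.$$

Here $W$ is a Seifert matrix, and $X$ and $Y$ consist of linking numbers in $S^3$. The exact values govern the effect of twisting on the Alexander polynomial and on signatures. In Section 1 we express $D$ through the equivariant form of $\Lambda$ (Corollary 1.2). The data $(W,X,Y)$, which we call a *model*, also make sense over $\mathbb R$ and $\mathbb Z_p$.

In Section 2 we show that a real model forces many roots of $\Delta$ onto the unit circle (Theorem 2.1). This disproves the conjecture for every $n\geq3$ (Corollary 2.2). In Section 3 we disprove it for $n=2$ (Theorem 3.1). For example, $(t^2-t+1)(t^4-3t^2+1)$ satisfies the Murasugi conditions but belongs to no knot of period two.

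In Section 4 we solve the problem in general. A polynomial belongs to a knot of period $n$ if and only if it has compatible models at an explicit finite set of places, subject to a reciprocity law (Theorem 4.1). This is decidable (Corollary 4.2). In Section 5 we reduce the criterion to a count of roots, under irreducibility and coprimality assumptions (Theorem 5.1).

The use of local invariants in Section 4 follows the work of E. Bayer-Fluckiger and L. Taelman on isometries of unimodular lattices [2], [3]. Here we also need a prescribed, generally nonprojective, $\mathbb Z[G]$-lattice and a congruence condition on the form.

## 1. Invariant Seifert surfaces

Fix $n$ and $\lambda$, and put $m=\lambda-1$ and $\nu=1+g+\cdots+g^{n-1}$. Let $k$ be one of $\mathbb Z,\mathbb Z_p,\mathbb Q,\mathbb Q_p,\mathbb R$. We write $\mathbb Z_\infty=\mathbb Q_\infty=\mathbb R$.

A $G$-invariant $k$-bilinear form $V$ on a $k[G]$-lattice is identified with the sesquilinear form $\sum_aV(x,g^ay)g^a$. Its transpose then becomes the conjugate transpose $V^*$. We call $V$ a *Seifert form* if $B=V-V^*$ is unimodular over $k$. In this case $V(x,y)=B(sx,y)$ defines a $k[G]$-linear operator $s$. Its adjoint is $1-s$, so we put $\overline s=1-s$. For $\zeta^n=1$, let $F_\zeta(t)$ be the determinant of $1+(t-1)s$ on the $\zeta$-eigenspace of $g$.

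A form is *admissible* if it is a $k$-linear combination of forms $\alpha(x)\overline{\alpha(y)}$, where $\alpha$ is a $k[G]$-homomorphism to $k[G]$. By polarization, $\alpha\overline\beta+\beta\overline\alpha$ is admissible. Hence $C+C^*$ is admissible for any form $C$ on a projective module.

Let $e_1,\dots,e_{m+2h}$ be the basis of $\mathbb Z[G]^{m+2h}$, and let

$$P_h=\big((1-g)\mathbb Z[G]\big)^m\oplus\mathbb Z[G]^{2h}.$$

We use the generators $(1-g)e_i$ for $i\leq m$ and $e_i$ for $i>m$. Let $J$ be the $m\times m$ matrix with $1$ on the diagonal, $-1$ just above it and $0$ elsewhere. Let $W_0$ be the block sum of $h$ copies of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, and let $V_0=(1-g)J\oplus W_0$.

A *model of genus $h$ over $k$* is the sum of $V_0$ and an admissible form on $P_h\otimes k$. Every homomorphism $P_h\otimes k\to k[G]$ extends to $k[G]^{m+2h}$. So a model has the matrix

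$$V=\begin{pmatrix}(1-g)J+(1-g)(1-\overline g)X&(1-g)Y\\(1-\overline g)Y^*&W\end{pmatrix},\tag{1}$$

where $X$ and $W-W_0$ are admissible and $Y$ is arbitrary. A Hermitian matrix is admissible unless $n$ is even and the coefficient of $g^{n/2}$ in some diagonal entry is not in $2k$. Adding $\nu$ to a diagonal entry of $X$ does not change $V$, so $X$ may be any Hermitian matrix. All models of genus $h$ have the same $B$.

The following theorem is a version of the description of Seifert matrices of periodic knots by K.H. Ko and W.T. Song [9].

**Theorem 1.1.** *A knot of period $n$ with linking number $\lambda$ bounds an invariant Seifert surface whose Seifert form is isomorphic to a model over $\mathbb Z$. Every model over $\mathbb Z$ arises in this way.*

We first derive the formula announced in the Introduction.

**Corollary 1.2.** *For a model* (1), *put*

$$\Lambda=X+(1-t)\,Y(tW-W^*)^{-1}Y^*,$$

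$$D(g,t)=\det(tW-W^*)\,\det\big(tJ+\overline gJ^T+(t-1)(1-\overline g)\Lambda\big).$$

*Then $D\in k[G][t]$, $D(g,1)=\overline g^{\,m}\delta_\lambda(g)$, $D(1,t)=\delta_\lambda F_1$, and $F_\zeta=D(\zeta,t)/D(\zeta,1)$ for $\zeta\ne1$. If the model belongs to a knot, then $\Delta\doteq\prod_\zeta F_\zeta$ and $\Delta_0\doteq F_1$.*

**Proof.** Removing the factor $1-g$ from the first $m$ rows of $tV-V^*$ leaves

$$\begin{pmatrix}tJ+\overline gJ^T+(t-1)(1-\overline g)X&(t-1)Y\\(t-1)(1-\overline g)Y^*&tW-W^*\end{pmatrix}.$$

Taking the Schur complement of $tW-W^*$ shows that this matrix has determinant $D$. We have $\det(tJ+\overline gJ^T)=\overline g^{\,m}\delta_\lambda(gt)$ and $(tV-V^*)(x,y)=B((1+(t-1)s)x,y)$. Finally, $W$ at $g=1$ is a Seifert matrix of the quotient knot. These facts give the assertions. □

**Proof of Theorem 1.1.** The closed braid $(\sigma_1\cdots\sigma_m)^n$ bounds an invariant surface. It consists of $\lambda$ disks, each pierced by the axis, and $m$ orbits of bands. Attach $h$ orbits of trivial pairs of bands to the first disk, and call the result $\Sigma_0$. Regarding the bands as 1-chains, we have $H_1(\Sigma_0)=P_h$.

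The usual computation on a braid surface gives the following entries for the Seifert form on the first $m$ generators. The diagonal entries are all $\pm(1-g^{\pm1})$, those on one side next to the diagonal have the form $\pm g^a(1-g)$, and the others vanish. We fix the direction of $g$, the sign convention, and the lifts, orientations and order of the bands so that the Seifert form of $\Sigma_0$ is $V_0$.

Consider two moves on the quotient surface, made away from the axis. A full twist in the $i$th band adds $\pm e_i^*\overline{e_i^*}$ to the form upstairs, where $e_i^*$ is the $i$th coordinate. A clasp of the $i$th band with the $j$th band adds $\pm(\alpha\overline\beta+\beta\overline\alpha)$, where $\alpha=e_i^*$ and $\beta=g^ae_j^*$. We obtain any $a$ by winding the clasp around the axis. These forms generate the admissible forms, so every model is realized.

Conversely, let $K$ be given. Take a Seifert surface of $K/G$ transverse to the axis. By tubing along the axis, we obtain a surface $\Sigma$ meeting it in exactly $\lambda$ points. Let $h$ be its genus. Choose an orientation-preserving diffeomorphism $\Sigma_0/G\to\Sigma$ that matches the intersection points in their order along the axis.

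Linking with the axis defines a first cohomology class on each punctured surface. Both classes have the value $1$ around each puncture, so their difference comes from $H^1(\Sigma)$. Pushing a puncture around a loop changes this difference by the dual of the loop, up to sign. Hence we may assume that the classes agree.

Make the two embeddings coincide on $\lambda$ meridian disks of a thin neighborhood of the axis, with all bands outside that neighborhood. Its exterior is a solid torus. After rotating the disks by full turns, corresponding bands are therefore homotopic in the exterior relative to their ends. Thus $\Sigma$ is obtained from $\Sigma_0/G$ by isotopy and the two moves. Its preimage is the required surface. □

## 2. Roots on the unit circle

For $0<j<n$ put

$$\rho_j=\lambda-1-2\lfloor\lambda j/n\rfloor .$$

**Theorem 2.1.** *For any model over $\mathbb R$ and $\zeta=e^{2\pi ij/n}$, the polynomial $F_\zeta$ has at least $|\rho_j|$ roots on the unit circle, counted with multiplicity. Hence the Alexander polynomial of a knot of period $n$ with linking number $\lambda$ has at least $\sum_{j=1}^{n-1}|\rho_j|$ such roots.*

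**Corollary 2.2.** *Let $n\geq3$.*

1. *A knot polynomial without roots on the unit circle belongs to a knot of period $n$ if and only if it satisfies the Murasugi conditions with $\lambda=1$.*
2. *Let $f=1+(n-1)\sum_{i=1}^n(2-t^i-t^{-i})$. Then $f^{\,n-1}$ satisfies the Murasugi conditions, but belongs to no knot of period $n$.*

**Proof.** (1) If $\lambda=2$, then $\rho_1=1$. If $\lambda\geq3$, then $\rho_1>\lambda-1-2\lambda/3\geq0$. So the absence of roots forces $\lambda=1$. The converse is the theorem of Davis and Livingston quoted above.

(2) We have $f(1)=1$ and $f\equiv t^{-n}\delta_{2n+1}\pmod n$. Thus (M) holds with $\lambda=2n+1$, $\Delta_0=1$ and

$$D=f+\nu\,(t^{-n}\delta_{2n+1}-f)/n .$$

Since $f\geq1$ on the unit circle, a knot of period $n$ with polynomial $f^{\,n-1}$ would link its axis once. It would also have period $p$ for a prime $p\mid n$. By (C), $\delta_{2n+1}^{\,n-1}$ would be a $p$th power modulo $p$, up to a unit. This is impossible, because $\delta_{2n+1}$ is square-free modulo $p$ and $p\nmid n-1$. □

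**Proof of Theorem 2.1.** Evaluate (1) at $g=\zeta$. For $|\omega|=1$ consider the Hermitian matrix

$$H(\omega)=(1-\omega)V+(1-\overline\omega)V^*=(\overline\omega-1)(\omega V-V^*).$$

Away from $\omega=1$, its signature changes only at roots of $F_\zeta$, and there by at most twice the multiplicity. On the two sides of $\omega=1$, the signature is that of $iB$ and that of $-iB$. So it suffices to show that $iB$ has signature $\rho_j$.

The block $W_0$ contributes zero. Put $\theta=\pi j/n$. The other block is tridiagonal, with diagonal entries $2\sin2\theta$ and adjacent entries of modulus $2\sin\theta$. Its eigenvalues are

$$4\sin\theta\,\big(\cos\theta-\cos(\pi l/\lambda)\big),\qquad l=1,\dots,\lambda-1.$$

Exactly $\lfloor\lambda j/n\rfloor$ of them are negative, and none is zero. □

**Remark 2.3.** The numbers $\rho_j$ are the classical eigenspace signatures of a cyclic action on a surface. They also occur as limits of the two-variable signature of a link [4]. The estimate is attained by $8_{18}$, which has $n=4$, $\lambda=3$ and $\Delta\doteq(t^2-t+1)^2(t^2-3t+1)$. □

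## 3. Knots of period two

For $n=2$ we have $\rho_1=0$, so other arguments are needed. Put $z=t+1+t^{-1}$.

**Theorem 3.1.** *In each of the following cases, $f_0f$ satisfies the Murasugi conditions for $n=2$, but belongs to no knot of period two.*

1. $f_0=z-2$ *and* $f=4+2z-z^2$.
2. $f_0=z^2-3z+1$ *and* $f=1+(z-3)^2(z+1)$.

Case (1) is the example in the Introduction.

**Proof.** In both cases $f\equiv zf_0\pmod2$. So (M) holds with $\lambda=3$, $\Delta_0=f_0$ and $D=\frac12(zf_0-f)+\frac12(zf_0+f)g$.

Suppose that a knot of period two has polynomial $f_0f$. Since $\delta_\lambda$ is square-free modulo $2$, (C) gives $\lambda=3$ and $\Delta_0\equiv f_0\pmod 2$. Both $f_0$ and $f$ are irreducible in $\mathbb Z[z]$, so $\Delta_0=f_0$. Take a model for the knot and evaluate it at $g=-1$. Then $D(-1,t)\doteq f$, and $\det(tW-W^T)\doteq f_0\pmod2$.

(1) Let $\mathcal O$ be the localization of $\mathbb Z[t^{\pm1}]$ at $\mathfrak m=(2,z)$. It is a regular local ring with residue field $\mathbb F_4$, and $1-t$ is a unit in it. The Hermitian matrix $(tW-W^T)/(1-t)$ has determinant in $\mathfrak m\setminus\mathfrak m^2$. So its corank modulo $\mathfrak m$ is one, and it is congruent to the block sum of an invertible matrix and an entry $c=\overline c\in\mathfrak m$. The linking matrix therefore has the form

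$$\Lambda=\Lambda_0+yy^*/c,$$

with a Hermitian matrix $\Lambda_0$ and a column $y$ over $\mathcal O$.

For the same reason, the $2\times2$ Hermitian matrix $(tJ-J^T)/(1-t)-2\Lambda_0$ is congruent to $\mathrm{diag}(u,a)$, with $u$ a unit and $a\in\mathfrak m$. Let $y_1,y_2$ be the coordinates of $y$ in the new basis. Corollary 1.2 gives

$$f=u'\big(a\,(uc-2y_1\overline{y_1})-2u\,y_2\overline{y_2}\big),$$

where $u'$ is a unit, necessarily with $\overline{u'}=u'$. Since $f\in\mathfrak m^2$, we have $y_2\in\mathfrak m$. Hence, modulo $\mathfrak m^3$, $f$ is a product of two self-conjugate elements of $\mathfrak m$.

The associated graded ring of $\mathcal O$ is $\mathbb F_4[\xi,\eta]$, where $\xi$ and $\eta$ are the classes of $2$ and $z$. The involution fixes $\xi$ and $\eta$ and is nontrivial on $\mathbb F_4$. So the initial form of $f$ is a product of two linear forms over $\mathbb F_2$. But this form is $\xi^2+\xi\eta+\eta^2$, a contradiction.

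(2) We have $f(-1)=1$, and $f\geq1$ on the unit circle. So the even integral matrix $V+V^T$ has determinant $\pm4$. By the proof of Theorem 2.1, its signature is $0$.

Over $\mathbb Z_2$ the block $W+W^T$ is invertible, and its Schur complement is congruent to $2(J+J^T)$ modulo $8$. Hence the discriminant group is $(\mathbb Z/2)^2$, and each nonzero element $x$ has odd square $x\cdot x$. Milgram's formula [11, Appendix 4] states here that

$$\sum_x e^{\pi i\,x\cdot x}=2e^{\pi i\,\mathrm{sign}(V+V^T)/4}.$$

The left side is $-2$ and the right side is $2$, a contradiction. □

## 4. Hasse principle

Let $\Delta$ be a knot polynomial of span $2d$. Let $\psi(s)$ be the product of the distinct monic irreducible factors of the monic integral polynomial

$$s^{d+1}(s-1)^{d+1}\Delta(1-1/s).$$

Let $S$ consist of $\infty$ and the primes dividing $n\cdot\mathrm{disc}\,\psi$.

Let $\varphi$ be a maximal ideal of $\mathbb Q[G][s]$ with $\psi\in\varphi=\overline\varphi$. Its residue field $E_\varphi$ has an involution, which is nontrivial since $\psi(1/2)\neq0$. Let $E_\varphi^+$ be the fixed field.

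Let $v$ be a place of $\mathbb Q$, and let $V$ be a Seifert form over $\mathbb Q_v$ with $\psi(s)$ nilpotent. Its $\varphi$-primary part is an $E_\varphi\otimes\mathbb Q_v$-module, by means of $g$ and the semisimple part of $s$. On this part there is a unique Hermitian form $b_\varphi$ with

$$B=\mathrm{Tr}_{E_\varphi\otimes\mathbb Q_v/\mathbb Q_v}\big(b_\varphi/(2s-1)\big),$$

where $B$ is regarded as a bilinear form. We define $\varepsilon_\varphi(V)\in\mathbb Z/2$ to be the number of places of $E_\varphi^+$ above $v$ at which $\det b_\varphi$ is not a local norm from $E_\varphi$.

A *module for $\Delta$ of genus $h$* is a $\mathbb Q[G][s]$-module $M$ with underlying $\mathbb Q[G]$-module $P_h\otimes\mathbb Q$ and with $\det(1+(t-1)s)\doteq\Delta$. The *unit part* of a $\mathbb Q_v[G][s]$-module is the summand belonging to the eigenvalues for which $s(1-s)$ is a $v$-adic unit. For $v=\infty$ this means $s\neq0,1$. A model of genus $h$ over $\mathbb Z_v$ is *adapted* to $M$ if its rationalization and $M\otimes\mathbb Q_v$ have the same polynomials $F_\zeta$ and isomorphic unit parts.

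**Theorem 4.1.** *Let $n\geq2$, and let $\lambda\geq1$ be prime to $n$. The following are equivalent.*

1. *$\Delta$ is the Alexander polynomial of a knot of period $n$ with linking number $\lambda$.*
2. *For some $h$ there are a module $M$ for $\Delta$ of genus $h$ and models $V_v$ over $\mathbb Z_v$ $(v\in S)$ adapted to $M$, such that*
$$\sum_{v\in S}\varepsilon_\varphi(V_v)=0\quad\text{for every }\varphi.$$
3. *$\lambda\leq2d+1$, and* (2) *holds with $h=3d$.*

*Given* (2), *the knot can be chosen to have the polynomials $F_\zeta$ of $M$, up to powers of $t$.*

**Corollary 4.2.** *There is an algorithm which, given $n$ and $\Delta$, decides whether $\Delta$ is the Alexander polynomial of a knot of period $n$.*

**Proof.** In (3) there are finitely many possibilities for $\lambda$, for the isomorphism class of $M$, and for the values $\varepsilon_\varphi(V_v)$. They can be listed by factoring polynomials over cyclotomic fields. Fix one of them. A model of genus $3d$ has a fixed number of coefficients. The requirements on it concern factorizations of polynomials of bounded degree, ranks of matrices and norm equations. So the existence of $V_v$ is a first-order statement about $\mathbb R$ or about the valued field $\mathbb Q_p$. These theories are decidable [18], [1]. □

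The proof of Theorem 4.1 needs three lemmas. For a prime $p$, let $e\in\mathbb Z_p[G]$ be the average of the elements of order prime to $p$. Put $R'=e\mathbb Z_p[G]$ and $R''=(1-e)\mathbb Z_p[G]$. Then $R'$ is local with residue field $\mathbb F_p$, and $1-g$ is a unit of $R''$. A model over $\mathbb Z_p$ is the sum of an $R'$-part and an $R''$-part, and these can be chosen independently. If $p\nmid n$, then $R'=\mathbb Z_p$ and $(1-g)R'=0$.

The first lemma is a form of Wall's lifting argument [19].

**Lemma 4.3.** *Any Seifert form on $(R'')^{m+2h}$ is isomorphic to the $R''$-part of a model. Any Seifert form on $(R')^{2h}$ is isomorphic to the sum of $W_0$ and an admissible form.*

**Proof.** Modulo its radical $\mathfrak r$, the ring is a product of finite fields. There $V-V^*$ is a sum of alternating forms, unitary forms and duality pairings, each determined by its rank. So after a change of basis, $V$ differs from the standard form by a Hermitian matrix modulo $\mathfrak r$. This matrix lifts to an admissible one. Indeed, every self-conjugate element is a trace, except in the residue field of $R'$ when $p=2$, where we lift to an integral symmetric matrix.

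Now suppose that $V=V_1+C$, where $V_1$ has the required form and $C\equiv0\pmod{\mathfrak r^i}$. Put $U=C(V_1-V_1^*)^{-1}$. Then

$$(1-U)V(1-U)^*\equiv V_1-(UV_1^*+V_1U^*)\pmod{\mathfrak r^{2i}}.$$

The right side again has the required form. We repeat this and pass to the limit. □

**Lemma 4.4.** *Let $p\notin S$, and let $V$ be a Seifert form on $P_h\otimes\mathbb Q_p$ with $\psi(s)$ nilpotent. Then $V$ is isomorphic to the rationalization of a model over $\mathbb Z_p$ if and only if every $\det b_\varphi$ is a local norm at every place above $p$.*

**Proof.** By Lemma 4.3, the first condition means that there is a self-dual lattice stable under $g$ and $s$. The ring $\mathbb Z_p[G][s]/(\psi)$ is étale over $\mathbb Z_p$. By Hensel's lemma, the semisimple part of $s$ lies in $\mathbb Z_p[s]$. So a stable lattice splits into lattices over unramified discrete valuation rings. In these rings $2s-1=s-\overline s$ is a unit, being a difference of distinct roots of $\psi$. Thus a self-dual lattice makes each $\det b_\varphi$ a unit, and hence a norm.

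Conversely, let $L$ be maximal among the stable lattices on which $B$ is integral, and let $L^\#$ be its dual. Then $L^\#/L$ has no nonzero totally isotropic submodule. Hence it is killed by the radical, and it is supported at self-conjugate maximal ideals. These correspond to inert places of the fields $E_\varphi^+$. At such a place, $L^\#/L$ is an anisotropic unitary space over a finite field, so its dimension is at most one. This dimension has the parity of the valuation of $\det b_\varphi$, which is even. Hence $L^\#=L$. □

Let $V$ be a model of genus $h$ over $\mathbb Z_p$. By Hensel's lemma,

$$P_h\otimes\mathbb Z_p=P^\times\oplus Q\oplus Q^\dagger,$$

where $s(1-s)$ is invertible on $P^\times$, and $s$ and $1-s$ are topologically nilpotent on $Q$ and $Q^\dagger$ respectively. The summands $Q$ and $Q^\dagger$ are totally isotropic, dual to each other and orthogonal to $P^\times$. Put $T=s|_Q$.

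For an endomorphism $T'$ of a projective $\mathbb Z_p[G]$-module $Q'$, consider the Seifert form on the sum of $Q'$ and its dual, with $B$ hyperbolic and $s=T'\oplus(1-T'^*)$. Let $V[T']$ be its orthogonal sum with $V|_{P^\times}$.

**Lemma 4.5.** *The module $Q$ is projective, and the following hold.*

1. *If $Q'\cong Q\oplus\mathbb Z_p[G]^r$, then $V[T']$ is isomorphic to a model of genus $h+r$.*
2. *If $Q\cong Q'\oplus\mathbb Z_p[G]$ and $eQ$ has rank greater than $m$ over $R'$, then $V[T']$ is isomorphic to a model of genus $h-1$.*
3. *Let $T_1$ be an endomorphism of $Q\otimes\mathbb Q$ with the same characteristic polynomial over $\mathbb Q_p[G]$ as $T$. Then there is $T'$ as in* (1) *such that $\det(1-xT')=\det(1-xT)$, and such that the invertible parts of $T'$ and $T_1$ are isomorphic over $\mathbb Q_p[G]$.*

**Proof.** By the Krull–Schmidt theorem, $Q$ is the sum of a projective module and copies of $(1-g)R'$. A nonzero copy would contribute torsion to the coinvariants $Q/(1-g)Q$. The torsion in the coinvariants of $P_h\otimes\mathbb Z_p$ is $(\mathbb Z_p/n)^m$. By (1), $s$ and $1-s$ act on it by the invertible matrices $J(J+J^T)^{-1}$ and $J^T(J+J^T)^{-1}$. So it comes entirely from $P^\times$, and $Q$ is projective.

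(1) Replacing one endomorphism of $Q'$ by another changes the form by $C+C^*$, where $C$ is a form on a projective summand. This change is admissible, and $V[T\oplus0]$ is isomorphic to the sum of $V$ and $r$ blocks of $W_0$.

(2) By Lemma 4.3 we need only consider the $R'$-part. By the assumption on the rank, some element $x$ of a basis of $eQ$ has a unit among its last $2h$ coordinates. Then $B(x,y)$ is a unit of $R'$ for one of the last $2h$ generators $y$. We have $V(x,x)=0$ and $V_0(y,y)=0$.

Any two complements of $R'x$ in $x^\perp$ are related by a map $u\mapsto u+\alpha(u)x$. This changes $V$ by the admissible form $\alpha\overline\beta+\beta\overline\alpha$, where $\beta(u)=V(u,x)$. The same holds for $y$ and $V_0$.

Now $x^\perp\cap y^\perp$ is a complement both of $R'x$ in $x^\perp$ and of $R'y$ in $y^\perp$. Another complement of the first kind carries $V[T']$ up to an admissible form. Another of the second kind carries the form $V_0$ of genus $h-1$. Since $V-V_0$ is admissible, the assertion follows.

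(3) We work over one local factor $R$ of $\mathbb Z_p[G]$, and add zero blocks at the end to make the increase in rank the same for all factors. Let $R\langle x\rangle$ be the $p$-adic completion of $R[x]$. Since $T$ is topologically nilpotent, $\det(1-xT)$ is a unit in it. So $(1-xT)(1-xT_1)^{-1}$ is a matrix of determinant one over $R\langle x\rangle\otimes\mathbb Q$. This ring is a product of Euclidean domains, by Weierstrass division. Hence the matrix is a product of elementary matrices.

Approximating their entries by polynomials, we find a matrix $U$ of determinant one over $(R\otimes\mathbb Q)[x]$ such that $C=U(1-xT_1)$ has entries in $R[x]$. Multiplying by $C(0)^{-1}$, we may assume that $C(0)=1$. A block companion matrix $T'$ then makes $1-xT'$ have the same determinant and cokernel as $C$. The rationalized cokernel of $1-xT'$ is the invertible part of $T'$, with $x$ acting as its inverse, and likewise for $T_1$. □

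For $v=\infty$ we let $Q$ be the generalized kernel of $s$. Then (1) and (2) hold by Witt's cancellation theorem, since every Hermitian form is admissible over $\mathbb R$.

Note that $\varepsilon_\varphi(V)$ depends only on $V|_{P^\times}$. Indeed, a prime of $E_\varphi$ containing $s$ or $1-s$ is different from its conjugate, so every element is a local norm there.

**Proof of Theorem 4.1.** Clearly (3) implies (2).

Assume (1). Applying (C) to a prime dividing $n$ gives $m\leq2d$. Take a model $V$ over $\mathbb Z$ by Theorem 1.1. Let $M$ be its rational module, and let $V_v=V\otimes\mathbb Z_v$. By Hilbert reciprocity, $\det b_\varphi$ fails to be a norm at an even number of places. By Lemma 4.4, all of them lie above $S$. So (2) holds.

If $h<3d$, we add blocks of $W_0$. Suppose that $h>3d$. On each eigenspace of $g$, the eigenvalues $0$ and $1$ of $s$ have the same multiplicity, which is at least $h-d>m$. At each $v\in S$ we apply Lemma 4.5(2). For $T'$ we take, over each local factor, the companion matrix of $\det(s-T)/s$. We also remove one eigenvalue $0$ and one eigenvalue $1$ from each eigenspace of $M$. This lowers $h$ by one and preserves (2). Repeating this, we obtain (3).

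Now assume (2). We construct a model over $\mathbb Z$ in three steps.

*Step 1. We may assume that the rational module of $V_v$ is $M\otimes\mathbb Q_v$ for all $v\in S$.*

Let $M^\times$ be the part of $M$ where $s\neq0,1$. It is isomorphic to its conjugate dual, since $V_\infty$ is adapted. By Lemma 4.5(1) and (3), we may raise the genera so that the corresponding part of each $V_v$ is $M^\times\otimes\mathbb Q_v$. We also make the genera equal.

The generalized kernels $N_v$ of $s$ then have underlying modules $L\otimes\mathbb Q_v$, for a single $\mathbb Q[G]$-module $L$. Let $s$ act on $L$ as zero, and for large $r$ put

$$N=L\oplus\bigoplus_{j=1}^r\big(\mathbb Q[G][s]/(s^j)\big)^r.$$

Then $N\otimes\mathbb Q_v\cong N_v\oplus N_v'$, where $N_v'$ is free over $\mathbb Q_v[G]$ of rank independent of $v$. A nilpotent operator is conjugate to its nonzero scalar multiples, so $s$ has an integral matrix on $N_v'$. We add $N_v'$ to $V_v$ by Lemma 4.5(1), and replace $M$ by the sum of $M^\times$, $N$ and the dual of $N$. The values $\varepsilon_\varphi$ are unchanged. We again write $h$ for the genus.

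*Step 2. There is a Seifert form on $M$ which at every place is isomorphic to the rationalization of a model.*

On the primary parts that are not self-conjugate, we take the hyperbolic form. Let $\varphi=\overline\varphi$. A Hermitian space with a nilpotent skew-adjoint operator is an orthogonal sum $\bigoplus_jU_j\otimes Z_j$. Here $Z_j$ is a fixed space carrying one Jordan block of size $j$, and $U_j$ is a Hermitian space with zero operator; compare [10]. We apply this to $b_\varphi$ and the nilpotent part of $s$ at each place above $S$. By Step 1, the ranks of the $U_j$ do not depend on the place. Diagonalize the $U_j$ and approximate their entries by elements of $E_\varphi^+$. This gives a global form $b_\varphi$ with the prescribed localizations above $S$.

If only even $j$ occur, then $b_\varphi$ is hyperbolic. Its determinant is $\pm1$ modulo norms, and so is a local norm outside $S$.

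Suppose that an odd $j$ occurs. By the hypothesis in (2) and Hilbert reciprocity, $\det b_\varphi$ fails to be a norm at an even number of places outside $S$. For any even finite set of nonsplit places, there is $c\in E_\varphi^+$ which fails to be a local norm exactly there [13, 71:19]. Take $c$ for the set just described, and multiply one diagonal entry of $U_j$ by $c$. The localizations above $S$ are unchanged, and $\det b_\varphi$ becomes a local norm outside $S$. Lemma 4.4 completes this step.

*Step 3. This form is the rationalization of a model over $\mathbb Z$.*

Forget $s$ for the moment. Then $(M,B)$ is everywhere locally isomorphic to $(P_h\otimes\mathbb Q,V_0-V_0^*)$. Hermitian forms over number fields satisfy the Hasse principle (Landherr; see [17, Chapter 10]), and alternating forms are determined by their rank. So we may identify the two.

Let $\mathbf U$ be the group of $G$-equivariant isometries of $B$. It is a product of unitary groups over cyclotomic fields and of symplectic groups belonging to $\zeta=\pm1$. Let $\mathbf{SU}$ be the subgroup with determinant one in each factor. Choose a finite set $S'$ of primes, containing those dividing $2n$, such that $s$ preserves $P_h\otimes\mathbb Z_p$ for $p\notin S'$. For $p\in S'$, Step 2 gives $u_p\in\mathbf U(\mathbb Q_p)$ such that $u_psu_p^{-1}$ is the operator of a model over $\mathbb Z_p$.

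By Step 1, $M$ has a hyperbolic orthogonal summand $\mathbb Q[G]^2$ on which $s=\mathrm{diag}(0,1)$. For $a\in\mathbb Q_p[G]^\times$, the isometry $\mathrm{diag}(a,\overline a^{\,-1})$ of this summand commutes with $s$. By Hilbert's Theorem 90, its determinant $a/\overline a$ takes every value of norm one in the unitary factors. So we may assume that $u_p\in\mathbf{SU}(\mathbb Q_p)$.

The group $\mathbf{SU}$ is semisimple and simply connected. The hyperbolic summand makes each of its factors isotropic over $\mathbb Q$. By strong approximation [14, Theorem 7.12], $\mathbf{SU}(\mathbb Q)$ is dense in the group of its finite adelic points. Choose $u\in\mathbf{SU}(\mathbb Q)$ close to $u_p$ for $p\in S'$ and preserving $P_h\otimes\mathbb Z_p$ for $p\notin S'$. Put $V(x,y)=B(usu^{-1}x,y)$.

The admissible forms over $\mathbb Z$ are a lattice of full rank in the space of rational Hermitian forms. Its completion at $p$ consists of the admissible forms over $\mathbb Z_p$. Hence being a model over $\mathbb Z_p$ is an open condition, and $V$ satisfies it for $p\in S'$. For $p\notin S'$ every integral Hermitian form is admissible, so $V$ satisfies it there too. Therefore $V$ is a model over $\mathbb Z$.

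We have changed the $F_\zeta$ only by powers of $t$. Theorem 1.1 gives the required knot. □

## 5. Irreducible case

**Theorem 5.1.** *Let $\Delta$ satisfy* (M) *with $\lambda$, $\Delta_0$ and $D$. Suppose that*

1. *$\delta_\lambda$ and $\Delta_0$ are coprime in $\mathbb F_p[t^{\pm1}]$ for each prime $p\mid n$;*
2. *$D(\zeta,t)$ is irreducible in $\mathbb Q(\zeta)[t^{\pm1}]$ for each $\zeta\neq1$;*
3. *$n$ is odd, or $D(-1,t)$ has a root on the unit circle.*

*Then the following are equivalent.*

- *There is a knot of period $n$ with linking number $\lambda$ and quotient polynomial $\Delta_0$, such that $F_\zeta$ equals $D(\zeta,t)$ up to a unit for each $\zeta\neq1$.*
- *For $0<j<n$, the polynomial $D(e^{2\pi ij/n},t)$ has at least $|\lambda-1-2\lfloor\lambda j/n\rfloor|$ roots on the unit circle.*

The next lemma supplies the linking matrix at the primes dividing $n$.

**Lemma 5.2.** *Let $p\mid n$. Let $D'\in R'[t]$ satisfy $\overline{D'}=g^mt^{-m}D'$, and suppose that it agrees with $\overline g^{\,m}\delta_\lambda(gt)$ both at $g=1$ and at $t=1$. Then there is a Hermitian matrix $X$ over $R'$ with*

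$$D'\equiv\det\big(tJ+\overline gJ^T+(t-1)(1-\overline g)X\big)\pmod\nu.$$

**Proof.** We may assume that $m\geq1$. We work over $R'/(\nu)$, where $1-g$ is topologically nilpotent and is not a zero divisor. A self-conjugate element lifts to a self-conjugate element of $R'$, since $a-\overline a$ has augmentation zero.

Put $y=gt$. Both sides have the form

$$\overline g^{\,m}\delta_\lambda(y)+(t-1)(1-\overline g)\,\overline g^{\,m-1}E(y),\qquad E=\sum_{i=0}^{m-1}c_iy^i,\quad \overline{c_i}=c_{m-1-i}.$$

Write $E$ for the polynomial on the left and $E_X$ for that on the right. Let $X$ be supported in the first row and column. From the adjugate of $yJ+J^T$, the linear part of $E_X$ is

$$L(X)=X_{11}\delta_m(y)+\sum_{j=2}^m\big(X_{1j}+\overline{X_{1j}}\,y^{j-1}\big)\delta_{m-j+1}(y).$$

The terms of higher order have a factor $1-\overline g$.

Every polynomial with the symmetry above is a value of $L$. If $m$ is odd, we first remove its middle coefficient by means of $X_{11}$. What remains is $q+y^{m-1}\overline q$ with $\deg q<(m-1)/2$, and we expand $q$ in $\delta_1,\dots,\delta_{m-1}$. If the coefficients lie in the ideal $(1-g)^i$, so do the entries obtained.

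Thus, if $E\equiv E_X$ modulo $(1-g)^i$, we solve $L(X')=E-E_X$ in this way and obtain $E\equiv E_{X+X'}$ modulo $(1-g)^{i+1}$. Starting with $X=0$ and $i=0$, we pass to the limit. □

**Proof of Theorem 5.1.** The roots are necessary by Theorem 2.1. Suppose that they exist.

Multiply $D$ by a power of $t$ so that it is a polynomial with $\overline D=g^at^{-m-2h}D$, where $h$ is large. The exponent has the right parity because $D(1,t)\doteq\delta_\lambda\Delta_0$. Put

$$\chi_1=s^h(s-1)^h\Delta_0(1-1/s),\qquad \chi_\zeta=s^{m+2h}\frac{D(\zeta,1-1/s)}{D(\zeta,1)}\quad(\zeta\neq1).$$

Let $M$ be the module whose $\zeta$-eigenspace is cyclic with characteristic polynomial $\chi_\zeta$. We construct an adapted model at every place.

Let $\chi\in R[s]$ be monic of degree $r$ with $\overline\chi=(-1)^r\chi$. On $R[s]/(\chi)$, let $\ell$ be the coefficient of $s^{r-1}$. Put $\theta=1$ if $r$ is even and $\theta=g-\overline g$ if $r$ is odd. If $\theta$ is a unit, then $\theta\ell(x\overline y)$ is unimodular and skew-Hermitian. So $V_\chi(x,y)=\theta\ell(sx\overline y)$ is a Seifert form with characteristic polynomial $\chi$.

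Let $p$ be a prime. By (M), each $D(\zeta,1)$ with $\zeta\neq1$ is an algebraic unit. Hence $\chi=s^{m+2h}D(g,1-1/s)/D(g,1)$ is defined over $R''$. If its degree is odd, then $n$ is odd and $\theta$ is a unit of $R''$. By Lemma 4.3 we may take $V_\chi$ as the $R''$-part. If $p\nmid n$, we take $V_{\chi_1}$ as the $R'$-part.

If $p\mid n$, then $\chi$ is also defined over $R'$, since $D(1,1)=\pm\lambda$. By assumption (1) and Hensel's lemma, $\chi=\chi'\chi''$, where $\chi'$ and $\chi''$ specialize at $g=1$ to $s^m\delta_\lambda(1-1/s)/\lambda$ and $\chi_1$. By uniqueness, both factors are self-conjugate up to sign. We take $W\cong V_{\chi''}$ by Lemma 4.3, and $Y=0$, so that $\Lambda=X$. We choose $X$ by Lemma 5.2 for

$$D'=\overline g^{\,m}\delta_\lambda(g)\,(1-t)^m\chi'\big(1/(1-t)\big).$$

By Corollary 1.2, the resulting model has the required polynomials. It is adapted, because the part with $\zeta=1$ is cyclic and the other unit parts have no repeated eigenvalues.

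Over $\mathbb R$ we take $V_{\chi_\zeta}$ for $\zeta=\pm1$. For nonreal $\zeta$, the roots of $\chi_\zeta$ off the line $\mathrm{Re}\,s=1/2$ come in pairs, and we use a hyperbolic plane for each pair. The roots on the line correspond to the roots of $D(\zeta,t)$ on the unit circle, and we use a positive or negative line for each. Their number is at least $|\rho_j|$ and has the parity of $m$, hence of $\rho_j$. So we can give $iB$ the signature $\rho_j$, and the result is isomorphic to a model.

It remains to check the reciprocity law. By Lemma 4.4 we may sum over all places.

For $\zeta=1$, all the local forms come from the single rational form $V_{\chi_1}$. So the sums vanish.

For nonreal $\zeta$, there is just one relevant $\varphi$ by assumption (2), and $b_\varphi$ has rank one. Let $c_v$ be its determinant. The unitary form over $\mathbb Q(\zeta)\otimes\mathbb Q_v$ is the sum of a hyperbolic form and the transfer of $b_\varphi/(2s-1)$. Its determinant is therefore the norm of $c_v$ from $E_\varphi^+$ to $\mathbb Q(\zeta+\overline\zeta)$, times a constant independent of $v$. But this form is the localization of the global form $V_0-V_0^*$. Since $E_\varphi=E_\varphi^+(\zeta)$, the projection formula for Hilbert symbols and Hilbert reciprocity give $\sum_v\varepsilon_\varphi(V_v)=0$.

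For $\zeta=-1$, there is again one $\varphi$. By assumption (3), $E_\varphi^+$ has a real place that does not split in $E_\varphi$. Changing the sign of the form at this place changes $\varepsilon_\varphi(V_\infty)$. We still have a model, since all real symplectic spaces of a given dimension are isomorphic. So this sum can be made zero as well. Theorem 4.1 now gives the knot. □

**Remark 5.3.** None of the three kinds of condition in Theorem 4.1 follows from (M). The data in Corollary 2.2(2) have no real model. The proof of Theorem 3.1(1) works over $\mathbb Z_2$, so those data have no 2-adic model. The data in Theorem 3.1(2) satisfy the coprimality assumption of Theorem 5.1, and $f$ has no repeated roots. The construction above therefore gives adapted models at every place, and only the reciprocity law fails. □
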